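\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\om}{\omega}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\one}{\mathbf{1}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[Cinematic Curvature: A Short Proof]{A Short Proof of the
$L^r\to L^p$ Estimates for\\ Oscillatory Integral Operators with Cinematic Curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}


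\begin{abstract}
We give a short proof of X.~Wang's $L^r\to L^p$ estimates for oscillatory
integral operators with positive cinematic curvature, in the whole range and
including the Knapp line. They are deduced from one bilinear weak-type
inequality, which is proved by an induction on scales without loss. The
argument needs no dyadic pigeonholing, broad norms or $\varepsilon$-removal,
and it is the same in all dimensions. Apart from textbook facts, its only input
is the Bourgain--Demeter decoupling theorem for the cone.
\end{abstract}

\maketitle

\section{Introduction}

Fix $n\geq3$. Points of $\R^n$ are written $x=(x',x_n)$, and frequencies lie in
\[
\A:=\{\xi=(\xi',\xi_{n-1})\in\R^{n-2}\times\R:\ 1\leq\xi_{n-1}\leq2,\ |\xi'|\leq\xi_{n-1}\}.
\]
Consider an amplitude $a\in C_c^\infty(\R^n\times\R^{n-1})$ with support in
$B^n_1(0)\times\A$, and a real phase $\phi$ that is smooth near $\supp a$. The
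\emph{cinematic curvature condition} consists of three requirements.
\begin{enumerate}
\item[\textbf{(H1)}] $\phi(x;s\xi)=s\phi(x;\xi)$ for $s>0$.
\item[\textbf{(H2)}] The matrix $\partial^2_{x'\xi}\phi$ is invertible on $\supp a$.
\item[\textbf{(H3)}] Let $G(x;\xi)$ be the unit vector in the direction of
$\bigwedge_{j=1}^{n-1}\partial_{\xi_j}\partial_x\phi(x;\xi)$. At each
$(x;\xi_0)\in\supp a$, the Hessian of
$\xi\mapsto\langle\partial_x\phi(x;\xi),G(x;\xi_0)\rangle$ at $\xi_0$ is positive
semidefinite of rank $n-2$.
\end{enumerate}
The operators to be studied are
\[
T^\la f(x):=\int e^{-2\pi i\la\phi(x/\la;\xi)}a(x/\la;\xi)f(\xi)\,d\xi,\qquad\la\geq1.
\]
Set
\begin{equation}\label{eq:pn}
p_n:=\max\Bigl\{2+\frac{8}{3n-4},\ 2+\frac{2}{n-2}\Bigr\}
=\begin{cases}4,&n=3,\\[2pt] 2+\dfrac{8}{3n-4},&n\geq4.\end{cases}
\end{equation}
We give a new proof of the following theorem of X.~Wang \cite[Theorem~1.1]{W}.

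\begin{theorem}\label{thm:main}
Assume \textup{(H1)--(H3)}. If $p>p_n$ and $r'\leq\frac{n-2}{n}p$, then
\[
\|T^\la f\|_{L^p(\R^n)}\lesssim_{\phi,a,p,r}\|f\|_{L^r(\R^{n-1})}
\]
with a constant independent of $\la\geq1$.
\end{theorem}

The diagonal case $r=p$ is due to Schippa \cite{S}, who adapted the polynomial
partitioning argument of Ou and Wang \cite{OW}. For odd $n\geq5$ his diagonal
range is slightly larger than the one above.

The proof in \cite{W} belongs to the framework of Wang and Wu \cite{WW} and of
Gan, He, Li, and Wu \cite{GHLW}; see \cite{BHR} for the use of this framework
with H\"ormander phases. It first obtains a local estimate with a loss
$R^\varepsilon$, by iterating a pigeonholing algorithm until a broadness
condition and a two-ends condition hold at the same time. Refined decoupling, a
hairbrush bound and a transverse covering estimate are quoted from
\cite{GHLW,W2}, and $n=3$ is treated separately. An $\varepsilon$-removal lemma
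then gives the range $r'<(n-2)p/n$, and a further bilinear argument is quoted for
the boundary line.

We keep the geometric ingredients and the numerology of \cite{W}. The algorithm,
the broad norms, the $\varepsilon$-removal, and the separate arguments for $n=3$
and for the boundary line are no longer needed. We also prove the versions of the
three quoted results that we use.

\subsection*{Strategy of the proof}
We estimate the measure of the set $X$ on which two waves with separated
directions both exceed a level $\alpha$ (Proposition~\ref{prop:bilinear}). There
are three steps.

First, each wave packet is assigned to the small cube in which its plank meets
the largest part of $X$. The packets assigned to a cube are handled there by
induction, as in Wolff's bilinear cone theorem \cite{Wo} and Lee's variable
coefficient version of it \cite{L}. We use a Parseval frame and leave narrow gaps
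between the cubes, so that one step of the induction costs only a factor
$1+O(R^{-\delta})$. Induction with such constants, and the averaging over grids
with gaps, are ideas of Tao \cite{T}. The replacement of $\|f\|_\infty$ by $L^2$
averages over caps is due to Guth \cite{G}.

Second, the remaining packets are handled by one threshold $\beta$, given by an
explicit formula in $\alpha$, $|X|$ and the $L^2$ norms. By refined decoupling
\cite{GIOW,GHLW}, a wave can be large on much of $X$ only where the energy of the
packets through a point exceeds $\beta$. For the first wave, this allows us to
discard the planks that meet little of $X$. For the second, it shows that the
planks cover most of $X$ many times. The hairbrush geometry of \cite{GHLW} and the
transverse covering idea of \cite{W2} then apply directly. This choice of $\beta$
replaces the algorithm of \cite{W} and is the main simplification.

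Third, a telescoping form of the pointwise decomposition of Bourgain and Guth
\cite{BG} bounds $T^\la f$ by one bilinear term for each dyadic angle. The
bilinear estimate is strictly better than scaling requires. The sum over angles
therefore converges on the Knapp line itself, as in the method of Tao, Vargas, and
Vega \cite{TVV}.

\subsection*{Structure of the article}
Section~\ref{sec:prelim} states the bilinear estimate and proves the tools.
Section~\ref{sec:twoends} sets up the induction, and Section~\ref{sec:completion}
closes it. Theorem~\ref{thm:main} is deduced in Section~\ref{sec:linear}.

\subsection*{Notation}
Throughout,
\[
d:=n-2,\qquad q:=\frac{2n}{d},\qquad\text{so that}\qquad \frac q2-1=\frac2d .
\]
Cubes have sides parallel to the axes, and $2P$ is the concentric double of $P$.
Constants in $\lesssim$ and $O(\cdot)$ may depend on $n$, the exponents, the
amplitudes, the derivative bounds of the phase, and the number $\delta$ below. An
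estimate involving $N$ holds for every $N$, with a constant depending on $N$.

\subsection*{Choice of parameters}
A small $\delta>0$ is fixed at the end of Section~\ref{sec:completion}. At scale
$R$ we put $K:=\lfloor R^\delta\rfloor$. Whenever $K$ appears, we assume
$R\geq R_0$, where the large constant $R_0$ is chosen after $\delta$. We write
$A\lessapprox B$ if $A\lesssim K^CB$ with an exponent $C$ that depends
\emph{only on $n$}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Basic reductions}
We use frequency coordinates $\xi=s(\om,1)$ with $\om\in\R^d$, and space
coordinates $x=(z,y,t)\in\R\times\R^d\times\R$. For $\La\geq1$, let $\cS_\La$ be
the infinite slab $\{|t|\leq\La\}$.

\begin{definition}
A \emph{normalized phase at scale $\La$} is a smooth real function on
$\{|t|<2\La\}\times[-8,8]^d$ of the form
\[
\psi(x,\om)=z+y\cdot\om+\tfrac12t|\om|^2+E(x,\om),
\]
where
\begin{equation}\label{eq:normalized}
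|\nabla_x\partial_\om^\nu E|\leq c_n\quad(|\nu|\leq2),\qquad
|\partial_x^\mu\partial_\om^\nu E|\leq C_{\mu\nu}\La^{1-|\mu|}\quad(\text{all }\mu,\nu).
\end{equation}
Here $c_n>0$ is a small constant depending only on $n$, and the $C_{\mu\nu}$ are
arbitrary fixed constants.
\end{definition}

Let $\Sigma:=[\frac12,3]\times[-6,6]^d$. Fix smooth functions $b_1,b_2$ supported
in the interior of $\Sigma$, whose $\om$-supports $V_1,V_2$ satisfy
$\dist(V_1,V_2)\geq\frac12$. For a normalized phase $\psi$, put
\[
\cE_if(x):=\int_\Sigma e^{is\psi(x,\om)}b_i(s,\om)f(s,\om)\,ds\,d\om .
\]
Theorem~\ref{thm:main} will be reduced to the following statement.

\begin{proposition}\label{prop:bilinear}
Let $2+\frac8{3n-4}<\bar p\leq2+\frac4{n-1}$ and $\gamma:=(\bar p+2)/4$. Let
$f_1,f_2$ be functions on $\Sigma$ with $|f_i|\leq\one_{\{1\leq s\leq2\}}$, and let
$m:=\|f_1\|_2^2+\|f_2\|_2^2$. Then
\[
\alpha^{\bar p}\,\bigl|\{x\in\cS_\La:\ \min(|\cE_1f_1(x)|,|\cE_2f_2(x)|)>\alpha\}\bigr|
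\lesssim m^\gamma ,
\]
uniformly in $\alpha>0$, in $\La\geq1$, and in the normalized phase $\psi$ at
scale $\La$.
\end{proposition}

The exponents $\bar p$ and $\gamma$ are fixed until the end of
Section~\ref{sec:completion}. Note that $1<\gamma<\bar p/2$.

\subsection{Lorentz rescaling}\label{subsec:lorentz}
Call coordinates $(z,y,t)$ \emph{adapted} to a function $\Psi(x,\om)$ at $\om_0$
if $z=\Psi(x,\om_0)$ and $y=\nabla_\om\Psi(x,\om_0)$. In such coordinates,
Taylor's formula reads
\begin{equation}\label{eq:taylor}
\begin{gathered}
\Psi(x,\om_0+\rho\om)=z+\rho\,y\cdot\om+\rho^2Q(x,\om),\\
Q(x,\om):=\int_0^1(1-u)\langle\partial_\om^2\Psi(x,\om_0+u\rho\om)\om,\om\rangle\,du .
\end{gathered}
\end{equation}
We use this twice. The first use normalizes $\varphi(x,\om):=\phi(x;\om,1)$ on
every small cap.

\begin{lemma}\label{lem:normalize}
Suppose that \textup{(H2)} and \textup{(H3)} hold at $(x_*;\om_*,1)$. After
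subtracting $\varphi(x_*,\om)$ from $\varphi$ and making a linear change of the
variable $\om$, we can find $\epsilon>0$, a bounded neighborhood $U$ of $x_*$, and
a cube $I_0$ of side $\rho_0$ centered at $\om_*$, with the following property. If
$\om_0\in I_0$, $\rho\leq\rho_0$, and $\La:=\epsilon\la\rho^2\geq1$, then
\[
\la\varphi(x,\om_0+\rho\om)=\psi(\tilde x,\om)\qquad(x\in U,\ \om\in[-8,8]^d),
\]
where $\psi$ is a normalized phase at scale $\La$, and $x\mapsto\tilde x$ is a
diffeomorphism of $U$ onto a subset of $\cS_\La$ with Jacobian of size
$\sim(\la\rho)^n$. All constants are independent of $\la,\rho,\om_0$.
\end{lemma}

\begin{proof}
Let $G:=G(x_*;\om_*,1)$. By (H2) and Euler's identity, the vectors
$\nabla_x\varphi$ and $\nabla_x\partial_{\om_j}\varphi$ at $(x_*,\om_*)$ form a
basis of $G^\perp$. The kernel of the Hessian in (H3) is spanned by $(\om_*,1)$, so
$\partial_\om^2\langle\nabla_x\varphi,G\rangle$ is positive definite at
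$(x_*,\om_*)$. Change $\om$ linearly to make it the identity matrix.

For small $\epsilon$ and $|\om_0-\om_*|<\epsilon$, the inverse function theorem
shows that
\[
(z,y,t):=\bigl(\varphi(x,\om_0),\ \nabla_\om\varphi(x,\om_0),\ \langle x-x_*,G\rangle\bigr)
\]
are coordinates that map a neighborhood of $x_*$ onto $(-2\epsilon,2\epsilon)^n$,
with derivative bounds independent of $\om_0$ and $\epsilon$. A fixed neighborhood
$U$ of $x_*$ is mapped into $[-\epsilon,\epsilon]^n$ for all these $\om_0$. When
$x=x_*$ and $\om_0=\om_*$, the vector $\partial_t$ equals $G$. Hence, with $Q$ as
in \eqref{eq:taylor}, the function $Q_1:=Q-\frac12t|\om|^2$ satisfies
$|\partial_t\partial_\om^\nu Q_1|\leq C(\epsilon+\rho)$ for $|\nu|\leq2$, with $C$
independent of $\epsilon$.

Take $\zeta\in C_c^\infty((-2\epsilon,2\epsilon)^{n-1})$ with $0\leq\zeta\leq1$ and
$\zeta=1$ on $[-\epsilon,\epsilon]^{n-1}$. Put
\[
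\tilde x:=(\la z,\la\rho y,\la\rho^2t),\qquad
E(\tilde x,\om):=\la\rho^2\zeta(z,y)Q_1(z,y,t,\om).
\]
The required identity is \eqref{eq:taylor}. The second bound in
\eqref{eq:normalized} holds because each $\tilde x$-derivative contributes a factor
$O_\epsilon(\La^{-1})$. For $|\nu|\leq2$ we have
$|\partial_{\tilde t}\partial_\om^\nu E|\leq C(\epsilon+\rho)$ and
$|\nabla_{\tilde z,\tilde y}\partial_\om^\nu E|\leq C_\epsilon\rho$. So the first
bound holds if we choose $\epsilon$ small and then $\rho_0$ small.
\end{proof}

From now until the end of Section~\ref{sec:completion}, $\psi$ is a fixed
normalized phase at scale $\La$. For $\om_0\in[-7,7]^d$, the map
\begin{equation}\label{eq:adapted}
x\mapsto\bigl(\psi(x,\om_0),\ \nabla_\om\psi(x,\om_0),\ t\bigr)
\end{equation}
preserves $t$. It differs from a linear map, whose norm and inverse norm are
bounded in terms of $n$, by a map with Lipschitz constant at most $C(n)c_n$. It is
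therefore a bi-Lipschitz diffeomorphism of $\{|t|<2\La\}$ onto itself. Its
derivatives of order $j\geq1$, and those of its inverse, are $O(\La^{1-j})$.

The second use of \eqref{eq:taylor} freezes the coefficients on small boxes, as
in \cite{BHS}.

\begin{lemma}\label{lem:freeze}
Suppose that $\rho\leq K^{-3}$ and $\rho^2\La\geq K^6$. Let $(z,y,t)$ be the
coordinates \eqref{eq:adapted}, and let $\tilde x:=(z,\rho y,\rho^2t)$. Let $P$ be a
cube of side $K^3$ in the variable $\tilde x$, with $2P$ in the domain of $\psi$.
There is a symmetric matrix $H$ with $\frac12I\leq H\leq2I$ such that, for
$\tilde x\in2P$ and $\om\in[-1,1]^d$,
\begin{gather*}
\psi(x,\om_0+\rho\om)=\tilde x\cdot\bigl(1,\om,\tfrac12\langle H\om,\om\rangle\bigr)+E_P(\tilde x,\om),\\
|\partial_{\tilde x}^\mu E_P|\lesssim_\mu K^{-3|\mu|}\qquad(|\mu|\geq1).
\end{gather*}
Moreover, $\psi(x,\om_0+\rho\om)$ and $\rho(\nabla_\om\psi)(x,\om_0+\rho\om)$ vary
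by $O(K^3)$ as $\tilde x$ ranges over $2P$.
\end{lemma}

\begin{proof}
In the adapted coordinates, $|\partial_x^\mu\partial_\om^\nu Q|\lesssim\La^{1-|\mu|}$
for $|\mu|\geq1$. Hence
\begin{equation}\label{eq:Qbound}
|\partial_{\tilde x}^\mu\partial_\om^\nu(\rho^2Q)|\lesssim(\rho^2\La)^{1-|\mu|}\leq K^{6-6|\mu|}
\qquad(|\mu|\geq1).
\end{equation}
With \eqref{eq:taylor}, this gives the last assertion, and the bound for $E_P$ when
$|\mu|\geq2$. Let $H$ be the value of $\partial_t\partial_\om^2\psi(x,\om_0)$ at the
center of $P$; it is within $C(n)c_n$ of $I$. At the center,
$\nabla_{\tilde z,\tilde y}(\rho^2Q)=O(\rho)$ and
$\partial_{\tilde t}(\rho^2Q)=\frac12\langle H\om,\om\rangle+O(\rho)$. So
$\nabla_{\tilde x}E_P=O(K^{-3})$ there, and by \eqref{eq:Qbound} the same holds on
all of $2P$.
\end{proof}

\subsection{Elementary estimates}
Given two points $x,\bar x\in\cS_\La$, labeled so that $t\geq\bar t$, put
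\[
h(\om):=\psi(x,\om)-\psi(\bar x,\om),\qquad D(\om):=|h(\om)|+|\nabla h(\om)| .
\]
The function $h$ and all its derivatives are $O(|x-\bar x|)$. The quantity $D(\om)$
measures how far the two points are from lying on one light ray of direction $\om$.

\begin{lemma}\label{lem:convex}
For all $\om,\om'\in[-8,8]^d$,
\begin{align}
|x-\bar x|&\lesssim t-\bar t+D(\om),\label{eq:g0}\\
|x-\bar x|\,|\om-\om'|&\lesssim D(\om)+D(\om'),\label{eq:g1}\\
h(\om')&\geq c|x-\bar x|\,|\om-\om'|^2-CD(\om),\label{eq:g2}
\end{align}
where $c,C>0$ depend only on $n$.
\end{lemma}

\begin{proof}
By \eqref{eq:normalized}, $h$ differs from
$(z-\bar z)+(y-\bar y)\cdot\om+\frac12(t-\bar t)|\om|^2$ by a function whose
derivatives of order at most $2$ are bounded by $c_n|x-\bar x|$. Solving for
$y-\bar y$ and $z-\bar z$, and absorbing the error, gives \eqref{eq:g0} with a
constant $C_0=C_0(n)$. If $|x-\bar x|\leq2C_0D(\om)$, the other two estimates are
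trivial. Otherwise $t-\bar t\geq|x-\bar x|/(2C_0)$. Then
$\partial_\om^2h\geq|x-\bar x|I/(4C_0)$ on the whole cube, and both estimates follow
from convexity.
\end{proof}

The next lemma contains both the energy estimate and the transverse estimate;
compare \cite[Lemma~3.17]{GHLW}.

\begin{lemma}\label{lem:trace}
Let $k\in\R$, and let $Z\subset\cS_\La$ be one of the layers
\[
\{|t-k|\leq1\}\qquad\text{or}\qquad\{|\psi(x,\om')-k|\leq1\},
\]
where $\dist(\om',V_i)\geq\frac14$. Then $\|\cE_if\|_{L^2(Z)}\lesssim\|f\|_2$.
\end{lemma}

\begin{proof}
The kernel of $\cE_i\cE_i^*$ has modulus $|\int e^{ish(\om)}|b_i|^2\,ds\,d\om|$, and
the gradient of $sh(\om)$ in $(s,\om)$ has size $\sim D(\om)$. Let $x,\bar x\in Z$,
with $|x-\bar x|$ larger than a suitable constant. Then $D\gtrsim|x-\bar x|$ on
$V_i$, by \eqref{eq:g0} for the first layer and by \eqref{eq:g2} for the second.
Integration by parts bounds the kernel by $O((1+|x-\bar x|)^{-n-1})$ on $Z\times Z$,
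and Schur's test finishes the proof.
\end{proof}

For $1\leq R\leq\La$, a \emph{region of scale $R$} is the intersection of $\cS_\La$
with a cube of side $R$. The whole slab $\cS_\La$ also counts as a region of scale
$\La$. A region $\Omega$ of scale $R$ is covered by $O(R)$ layers of the first kind.
Also $|\cE_if|\lesssim\|f\|_2$. So if $\|f\|_2^2\leq m\lesssim1$, and
$|\cE_if|>\alpha$ on a set $X\subset\Omega$, then
\begin{equation}\label{eq:energy}
\alpha^2|X|\lesssim Rm\qquad\text{and}\qquad
\alpha^{\bar p}|X|\lesssim Rm^{\bar p/2}\lesssim Rm^\gamma .
\end{equation}

\subsection{Wave packet decomposition}
Fix a region $\Omega$ of scale $R\geq R_0$ and a point $x_0\in\Omega$. Let
$\Omega^*$ be the $R/2$-neighborhood of $\Omega$, and put
$h_x:=\psi(x,\cdot)-\psi(x_0,\cdot)$. For both kinds of region,
\eqref{eq:normalized} gives
\begin{equation}\label{eq:hx}
|\partial_\om^\nu h_x|\lesssim_\nu R\qquad(x\in\Omega^*,\ |\nu|\geq2).
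\end{equation}
Let $\cT$ be the set of triples $T=(\theta,k,l)$ with
$\theta\in R^{-1/2}\Z^d\cap(-7,7)^d$, $k\in\Z$, and $l\in\Z^d$. We call
$\theta=\theta(T)$ the \emph{direction} of $T$. Choose a real
$\chi\in C_c^\infty((-1,1)^d)$ with $\sum_{j\in\Z^d}\chi(\cdot-j)^2=1$. Writing
$\eta:=R^{1/2}(\om-\theta)$, define on $\Sigma$
\[
e_T(s,\om):=(2\pi)^{-\frac{d+1}2}R^{d/4}s^{d/2}\chi(\eta)\,e^{-is(k+l\cdot\eta+\psi(x_0,\om))}.
\]
Parseval's identity for Fourier series in the variables
$(s,s\eta)\in[-\pi,\pi]^{d+1}$ gives
\begin{equation}\label{eq:parseval}
\sum_{T:\,\theta(T)=\theta}|\langle f,e_T\rangle|^2=\int_\Sigma|f|^2\chi(\eta)^2\,ds\,d\om .
\end{equation}
Summing in $\theta$, we see that $f\mapsto(\langle f,e_T\rangle)_T$ is an isometry
of $L^2(\Sigma)$ into $\ell^2$. Consequently
\begin{equation}\label{eq:frame}
f=\sum_T\langle f,e_T\rangle e_T,\qquad
\Bigl\|\sum_Tc_Te_T\Bigr\|_2^2\leq\sum_T|c_T|^2\quad\text{for all }(c_T)\in\ell^2 .
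\end{equation}

Put
\[
v_T(x):=|h_x(\theta)-k|+|R^{-1/2}\nabla h_x(\theta)-l| .
\]
By \eqref{eq:hx}, $h_x(\om)$ equals $h_x(\theta)+R^{-1/2}\nabla h_x(\theta)\cdot\eta$
plus a function of $\eta\in[-1,1]^d$ with bounded derivatives of all orders. Thus
$R^{d/4}\cE_ie_T(x)$ is the Fourier transform of a uniformly smooth bump function of
$(s,s\eta)$, evaluated at a point of size $\sim v_T(x)$. Hence
\begin{equation}\label{eq:decay}
|\cE_ie_T(x)|\lesssim R^{-d/4}(1+v_T(x))^{-N}\qquad(x\in\Omega^*).
\end{equation}
We use the letter $T$ also for the \emph{plank} $\{x\in\Omega:v_T(x)\leq K^4\}$, and
we define the truncated packets $w^i_T:=\one_T\,\cE_ie_T$. By \eqref{eq:decay},
\begin{equation}\label{eq:tails}
\Bigl|\cE_i\Bigl(\sum_Tc_Te_T\Bigr)-\sum_Tc_Tw^i_T\Bigr|\lesssim R^{-N}\sup_T|c_T|
\qquad\text{on }\Omega .
\end{equation}
The following properties come from the definition, from \eqref{eq:g0}, and from the
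coordinates \eqref{eq:adapted}.
\begin{enumerate}
\item[(P1)] For given $x$ and $\theta$, the number of $T$ with $\theta(T)=\theta$ and
$v_T(x)\leq K^4$ is $\lessapprox1$.
\item[(P2)] Any two points of $T$ satisfy $D(\theta(T))\leq\Delta:=2K^4R^{1/2}$. In
particular, $T$ has diameter $O(R)$.
\item[(P3)] $|\{x\in\Omega^*:v_T(x)\leq K^4\}|\lessapprox R^{n/2}$.
\end{enumerate}
Let $\cT_i:=\{T:\dist(\theta(T),V_i)\leq\frac18\}$, so that $w^i_T=0$ for
$T\notin\cT_i$. A plank $T'\in\cT_2$ is covered by $O(K^4)$ layers of the second
kind in Lemma~\ref{lem:trace}, with $\om'=\theta(T')$. Together with
\eqref{eq:frame}, \eqref{eq:tails} and (P3), that lemma gives
\begin{equation}\label{eq:transverse}
\int_{T'}\Bigl|\sum_Tc_Tw^1_T\Bigr|^2\lessapprox\sum_T|c_T|^2\qquad(T'\in\cT_2).
\end{equation}

\subsection{Refined decoupling}
We quote the decoupling theorem for the cone. The form below follows from the one
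for the light cone by a linear change of variables and a splitting into $O(1)$
pieces.

\begin{theorem}[Bourgain--Demeter {\cite[Theorem~1.2]{BD}}]\label{thm:BD}
Let $H$ be symmetric with $\frac12I\leq H\leq2I$, and let $\sigma$ range over the
cubes of side $K^{-1}$ that tile $[-\frac12,\frac12]^d$. Suppose that
$G_\sigma\in L^q(\R^n)$ has Fourier support within distance $K^{-2}$ of
\[
\bigl\{s\bigl(1,\om,\tfrac12\langle H\om,\om\rangle\bigr):\ \tfrac12\leq s\leq3,\ \om\in2\sigma\bigr\}.
\]
Then $\|\sum_\sigma G_\sigma\|_q^q\leq C_{n,\delta}K^\delta(\sum_\sigma\|G_\sigma\|_q^2)^{q/2}$
for every $\delta>0$.
\end{theorem}

The next lemma is a version of refined decoupling; see \cite[Theorem~4.2]{GIOW} and
\cite[Theorem~A.3]{GHLW}, and see \cite{CLPY} for weighted formulations. As in those
papers, the proof iterates ordinary decoupling. We carry a weight through the
iteration instead of pigeonholing.

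\begin{lemma}\label{lem:refined}
Let $(c_T)\in\ell^2$ and $S:=\sum_T|c_T|^2\one_T$. For $i=1,2$ and every $\beta>0$,
\[
\int_{\{S\leq\beta\}}\Bigl|\sum_Tc_Tw^i_T\Bigr|^q\lessapprox\beta^{2/d}\sum_T|c_T|^2 .
\]
\end{lemma}

\begin{proof}
By (P2), it suffices to integrate over the part $Y$ of $\{x\in\Omega:S\leq\beta\}$
that lies in one cube of side $R$, and to assume that $c_T=0$ unless $T$ meets $Y$.
Then there are $O(R^{n-1})$ nonzero coefficients, and each satisfies
$|c_T|^2\leq\beta$. By homogeneity we may assume that $\sum|c_T|^2=1$. It follows
that $\beta\geq R^{-n}$.

Let $J$ be the largest integer with $K^{2J+4}\leq R$. Then $3<J\leq1/\delta$ and
$K^2R^{-1/2}\leq K^{-J}\leq K^3R^{-1/2}$. For $3\leq j\leq J$, let
$Y_j\subset\Omega^*$ be the $jR/K$-neighborhood of $Y$, and let $\cD_j$ be the
partition of $[-7,7)^d$ into half-open cubes of side $K^{-j}$. For $\tau\in\cD_j$ put
\[
F_\tau:=\sum_{\theta(T)\in\tau}c_T\cE_ie_T,\qquad
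S_\tau:=R^{-n}|\tau|+\sum_{\theta(T)\in\tau}|c_T|^2\one_{\{v_T\leq2^{-j}K^4\}},
\]
and define
\[
I_j:=\sum_{\tau\in\cD_j}\int_{Y_j}|F_\tau|^qS_\tau^{-2/d}.
\]
On $Y$ we have $S_\tau\leq2\beta$, and $\#\cD_3\lessapprox1$. By \eqref{eq:tails}, the
integral to be estimated is therefore $\lessapprox\beta^{2/d}(I_3+1)$.

A cube $\tau\in\cD_J$ contains $\lessapprox1$ directions. So \eqref{eq:decay}, (P1)
and the Cauchy--Schwarz inequality give $|F_\tau|^2\lessapprox R^{-d/2}S_\tau$ on
$Y_J$; the term $R^{-n}|\tau|$ absorbs the tails. By (P3) and $|Y_J|\lesssim R^n$,
\[
I_J\lessapprox R^{-n/2}\sum_{\tau\in\cD_J}\int_{Y_J}S_\tau\lessapprox1 .
\]
Since $K^{\delta J}\leq K$, it remains to prove that
\begin{equation}\label{eq:onestep}
I_j\lesssim K^\delta I_{j+1}+1\qquad(3\leq j<J).
\end{equation}

Fix $\tau\in\cD_j$, with center $\om_0$ and side $\rho=K^{-j}$, and let $\sigma$ range
over the cubes of $\cD_{j+1}$ inside $\tau$. We have $\rho\leq K^{-3}$ and
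$\rho^2R\geq K^6$, so Lemma~\ref{lem:freeze} applies. We work in its coordinates
$\tilde x$, whose Jacobian is comparable to the constant $\rho^n$. Let $P$ be a cube
of the grid of side $K^3$ that meets $Y_j$. In the original coordinates, $2P$ has
diameter $O(K^3\rho^{-2})=O(R/K^3)$. Hence $2P\subset Y_{j+1}$.

Let $\zeta_P$ be a bump function adapted to $2P$ and equal to $1$ on $P$. By
Lemma~\ref{lem:freeze}, the derivatives of order $\mu$ of $\zeta_Pe^{isE_P}$ are
$O(K^{-3|\mu|})$, uniformly in $(s,\om)$. Removing the frequencies of size greater
than $K^{-2}$ from this function therefore changes it by $O(R^{-N})$ in $L^q$. Now
$F_\sigma=\cE_ig_\sigma$, where $\|g_\sigma\|_2\leq1$ and the $\om$-support of
$g_\sigma$ lies in $2\sigma$. Integrating in $(s,\om)$, we see that the functions
$\zeta_PF_\sigma$ satisfy the hypothesis of Theorem~\ref{thm:BD}, up to errors
$O(R^{-N})$ in $L^q$. Put $M_\sigma:=\sup_{2P}S_\sigma$. That theorem and H\"older's
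inequality give
\begin{align*}
\int_P|F_\tau|^q
&\lesssim K^\delta\Bigl(\sum_\sigma\|F_\sigma\|_{L^q(2P)}^2\Bigr)^{q/2}+R^{-N}\\
&\leq K^\delta\Bigl(\sum_\sigma M_\sigma\Bigr)^{2/d}
\sum_\sigma M_\sigma^{-2/d}\int_{2P}|F_\sigma|^q+R^{-N}.
\end{align*}
If $\theta(T)\in\tau$, then $v_T$ varies by $O(K^3)$ on $2P$, by
Lemma~\ref{lem:freeze} and because $R^{-1/2}\leq\rho$. So if $v_T\leq2^{-j-1}K^4$
somewhere on $2P$, then $v_T\leq2^{-j}K^4$ on all of $P$. This means that
$\sum_\sigma M_\sigma\leq\inf_PS_\tau$. Since also $S_\tau\geq R^{-2n}$, we obtain
\[
\int_P|F_\tau|^qS_\tau^{-2/d}
\lesssim K^\delta\sum_\sigma\int_{2P}|F_\sigma|^qS_\sigma^{-2/d}+R^{-N}.
\]
Summing over the $R^{O(1)}$ pairs $(\tau,P)$ proves \eqref{eq:onestep}.
\end{proof}

\section{Two-ends reduction}\label{sec:twoends}

\subsection{The inductive statement}
Call $f\in L^2(\Sigma)$ \emph{$R$-admissible} if
\[
\int_{\{\om\in I\}}|f|^2\,ds\,d\om\leq(\ell+R^{-1/2})^d
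\]
for every $\ell>0$ and every cube $I\subset\R^d$ of side $\ell$. Such a function has
$\|f\|_2\lesssim1$. The functions in Proposition~\ref{prop:bilinear} are
$R$-admissible for all $R$.

\begin{lemma}\label{lem:admissible}
Let $f$ be $R$-admissible and $c_T:=\langle f,e_T\rangle$. Then
$|c_T|^2\lesssim R^{-d/2}$. Moreover, $\sum_{T\in\mathbb T}c_Te_T$ is
$R/K$-admissible for every $\mathbb T\subset\cT$.
\end{lemma}

\begin{proof}
The cutoff in \eqref{eq:parseval} is supported in a cube of side $2R^{-1/2}$, which
gives the first claim. For the second, only the directions whose cutoffs meet $I$
contribute over $I$. These cutoffs are all supported in a cube of side
$\ell+4R^{-1/2}$. By \eqref{eq:frame} and \eqref{eq:parseval}, the integral in question
is at most $(\ell+5R^{-1/2})^d$. This suffices, because $K\geq25$.
\end{proof}

For $1\leq R\leq\La$, let $A(R)$ be the least constant such that the set
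\[
X_0:=\{x\in\Omega:\ \min(|\cE_1f_1(x)|,|\cE_2f_2(x)|)>\alpha\}
\]
satisfies
\[
\alpha^{\bar p}|X_0|\leq A(R)\,m^\gamma,\qquad m:=\|f_1\|_2^2+\|f_2\|_2^2,
\]
for all regions $\Omega$ of scale $R$, all $R$-admissible $f_1,f_2$, and all
$\alpha>0$. By \eqref{eq:energy}, $A(R)\lesssim R$. We shall prove that
\begin{equation}\label{eq:recursion}
A(R)\leq\max\bigl\{C,\ (1+C/K)\,A(R/K)\bigr\}\qquad(R_0\leq R\leq\La).
\end{equation}
This implies Proposition~\ref{prop:bilinear}. Indeed, iterate \eqref{eq:recursion}
from $R=\La$ until the scale falls below $R_0$. The scales decrease at least
geometrically, so the numbers $1/K\sim R^{-\delta}$ have a bounded sum. The product of
the factors $1+C/K$ is therefore bounded, and $A(\La)\lesssim1$.

\subsection{Assigning planks to cubes}
Fix $\Omega,f_1,f_2,\alpha$ as in the definition of $A(R)$, with $|X_0|>0$, and put
$c^i_T:=\langle f_i,e_T\rangle$. If $\alpha\leq R^{-n}m^{1/4}$, then
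\eqref{eq:energy} gives
\[
\alpha^{\bar p}|X_0|\lesssim\alpha^{\bar p-2}Rm\leq R^{1-n(\bar p-2)}m^\gamma\leq m^\gamma,
\]
which is acceptable for \eqref{eq:recursion}. We may therefore assume that
$\alpha>R^{-n}m^{1/4}$. Since $|c_T^i|\leq m^{1/2}\lesssim m^{1/4}$, the error in
\eqref{eq:tails} is then at most $\alpha/K$ for any subfamily of these coefficients.

Consider a periodic array of cubes $B$ of side $R/K$, separated by gaps of width
$R/K^2$. It has density $(1+1/K)^{-n}$. By averaging over its translates, we can
position it so that
\begin{equation}\label{eq:gaps}
|X_0|\leq(1+1/K)^n|X|,\qquad\text{where }X:=X_0\cap\bigcup B .
\end{equation}
By (P2), each plank $T$ meets $O(K^n)$ of the cubes. Let $B(T)$ be a cube that
maximizes $|T\cap X\cap B|$. Then
\begin{equation}\label{eq:twoends}
|(T\cap X)\setminus B|\geq\tfrac12|T\cap X|\qquad\text{whenever }B\neq B(T).
\end{equation}
Define
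\[
f_{i,B}:=\sum_{T:\,B(T)=B}c^i_Te_T,\qquad
F_i(x):=\sum_{T:\,B(T)\neq B}c^i_Tw^i_T(x)\quad\text{for }x\in X\cap B .
\]
By \eqref{eq:tails},
\begin{equation}\label{eq:split}
|\cE_if_i-\cE_if_{i,B}-F_i|\leq\alpha/K\qquad\text{on }X\cap B .
\end{equation}
Let $X_i:=\{x\in X:|F_i(x)|>2\alpha/K\}$ for $i=1,2$. We are in the \emph{one-end
case} if both of these sets have measure at most $4|X|/K$, and in the \emph{two-ends
case} otherwise.

\subsection{An incidence count}
Three light rays cannot form a nondegenerate triangle. Planks that cross a given
plank are therefore almost disjoint away from the crossings. This is the geometric
fact behind the hairbrush bound of \cite{GHLW}, and it follows from
Lemma~\ref{lem:convex}.

\begin{lemma}\label{lem:hairbrush}
Let $T'\in\cT_2$ and $x\in\Omega$. The number of planks $T\in\cT_1$ that contain $x$
and meet $T'$ in a point at distance at least $R/K^2$ from $x$ is $\lessapprox1$.
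\end{lemma}

\begin{proof}
Let $T_1,T_2$ be two such planks, meeting $T'$ in such points $x_1,x_2$. Write
$\theta_1,\theta_2,\theta'$ for the directions of $T_1,T_2,T'$, and attach these
directions to the sides $xx_1$, $xx_2$, $x_1x_2$ of the triangle, in this order. By
(P2), each side has $D\leq\Delta$ at its own direction.

Order the three vertices by their $t$-coordinates, and let $\theta_*$ be the direction
of the side that joins the first vertex to the last. The function $h$ of this side is
the sum of those of the other two, and its value at $\theta_*$ is at most $\Delta$.
Apply \eqref{eq:g2} to the two summands with $\om'=\theta_*$. We find that every side,
of length $\ell$ and direction $\theta$, satisfies
\[
\ell\,|\theta-\theta_*|^2\lesssim\Delta .
\]
(For the side of direction $\theta_*$ this is trivial.) Since $|x-x_1|\geq R/K^2$, it
follows that $|\theta_1-\theta_*|\leq\frac18$. As $|\theta_1-\theta'|\geq\frac14$, we get
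$|\theta'-\theta_*|\geq\frac18$, and hence $|x_1-x_2|\lesssim\Delta$.

The functions $\psi$ and $\nabla_\om\psi$ are Lipschitz in $x$. So the pair $x,x_1$ has
$D(\theta_2)\lesssim\Delta$ as well as $D(\theta_1)\leq\Delta$. By \eqref{eq:g1},
$|\theta_1-\theta_2|\lesssim K^6R^{-1/2}$. Thus only $\lessapprox1$ directions occur, and
(P1) finishes the proof.
\end{proof}

\section{Completion of the proof}\label{sec:completion}
We now prove \eqref{eq:recursion}, and with it Proposition~\ref{prop:bilinear}.

\subsection{The one-end case}
Put $m_B:=\|f_{1,B}\|_2^2+\|f_{2,B}\|_2^2$. Each plank is assigned to one cube, so
$\sum_Bm_B\leq m$ by \eqref{eq:frame}. By \eqref{eq:split}, both functions
$|\cE_if_{i,B}|$ exceed $(1-3/K)\alpha$ on $(X\cap B)\setminus(X_1\cup X_2)$. The
functions $f_{i,B}$ are $R/K$-admissible by Lemma~\ref{lem:admissible}, and
$B\cap\cS_\La$ is a region of scale $R/K$. Since $\gamma\geq1$,
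\[
\Bigl(1-\frac8K\Bigr)\Bigl(1-\frac3K\Bigr)^{\bar p}\alpha^{\bar p}|X|
\leq A(R/K)\sum_Bm_B^\gamma\leq A(R/K)\,m^\gamma .
\]
By \eqref{eq:gaps}, this gives $\alpha^{\bar p}|X_0|\leq(1+C/K)A(R/K)m^\gamma$, as
required.

\subsection{The two-ends case: choice of a threshold}
By symmetry, assume that $|X_1|>4|X|/K$. Define $\beta>0$ by
\begin{equation}\label{eq:beta}
\beta^{2/d}m=K^{-C_1}\alpha^q|X|,
\end{equation}
where $C_1$ is a large constant depending only on $n$. Call $T\in\cT_1$ \emph{heavy} if
\[
|T\cap X|>\frac{\beta|X|}{Km},
\]
and \emph{light} otherwise. Split $F_1=F^{\mathrm{heavy}}+F^{\mathrm{light}}$
accordingly, and put
\[
S^{\mathrm{light}}:=\sum_{T\text{ light}}|c^1_T|^2\one_T,\qquad
S_2:=\sum_{T'\in\cT_2}|c^2_{T'}|^2\one_{T'} .
\]
We claim that each of the following subsets of $X$ has measure at most $|X|/K$:
\[
\{S^{\mathrm{light}}>\beta\},\qquad
\{S^{\mathrm{light}}\leq\beta,\ |F^{\mathrm{light}}|>\alpha/K\},\qquad
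\{S_2\leq\beta\}.
\]
For the first set this is Chebyshev's inequality, because
$\int_XS^{\mathrm{light}}\leq\beta|X|/K$. For the second, fix $B$ and apply
Lemma~\ref{lem:refined} to the light planks that meet $B$ and have $B(T)\neq B$. Then
sum over $B$; each plank is counted $O(K^n)$ times. For the third, apply
Lemma~\ref{lem:refined} to $\sum_{T'\in\cT_2}c^2_{T'}w^2_{T'}$, whose modulus exceeds
$\alpha/2$ on $X$. In both cases the measure is
\[
\lessapprox\alpha^{-q}\beta^{2/d}m=K^{-C_1}|X|,
\]
with an implicit power of $K$ that does not depend on $C_1$. This proves the claim if
$C_1$ is large enough.

Removing the three sets from $X_1$ leaves a set of measure at least $|X|/K$, on which
$|F^{\mathrm{heavy}}|>\alpha/K$ and $S_2>\beta$. Therefore
\begin{equation}\label{eq:covering}
K^{-3}\alpha^2\beta|X|\leq\int_X|F^{\mathrm{heavy}}|^2S_2
=\sum_{T'\in\cT_2}|c^2_{T'}|^2\sum_B\int_{T'\cap X\cap B}|F^{\mathrm{heavy}}|^2 .
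\end{equation}

\subsection{The two-ends case: the \texorpdfstring{$L^2$}{L2} estimate}
Fix $T'\in\cT_2$ and one of the $O(K^n)$ cubes $B$ that it meets. Let $\mathbb T$ be
the set of heavy planks that meet $T'\cap B$ and have $B(T)\neq B$. On $T'\cap X\cap B$
we have $F^{\mathrm{heavy}}=\sum_{T\in\mathbb T}c^1_Tw^1_T$. Every point of
$X\setminus B$ is at distance at least $R/K^2$ from $B$. So \eqref{eq:twoends} and
Lemma~\ref{lem:hairbrush} give
\[
\#\mathbb T\cdot\frac{\beta|X|}{2Km}\leq\sum_{T\in\mathbb T}|(T\cap X)\setminus B|\lessapprox|X|,
\qquad\text{that is,}\qquad\#\mathbb T\lessapprox\frac m\beta .
\]
By \eqref{eq:transverse} and Lemma~\ref{lem:admissible},
\[
\int_{T'\cap X\cap B}|F^{\mathrm{heavy}}|^2
\lessapprox\sum_{T\in\mathbb T}|c^1_T|^2\lessapprox R^{-d/2}\,\frac m\beta .
\]
Inserting this into \eqref{eq:covering}, we get
$\alpha^2\beta^2|X|\lessapprox R^{-d/2}m^2$. By \eqref{eq:beta},
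$\beta^2=K^{-dC_1}\alpha^{2n}|X|^dm^{-d}$. Hence
\begin{equation}\label{eq:gain}
\alpha^{2n+2}|X|^{n-1}\lessapprox R^{-d/2}m^n .
\end{equation}

Write $\bar p=2+4/(n-1+\kappa)$. The range of $\bar p$ corresponds to
$0\leq\kappa<d/2$, and $\gamma=(n+\kappa)/(n-1+\kappa)$. Multiply \eqref{eq:gain} by the
bound $(\alpha^2|X|)^\kappa\lesssim(Rm)^\kappa$ from \eqref{eq:energy}. This gives
\[
\bigl(\alpha^{\bar p}|X|\bigr)^{n-1+\kappa}\lesssim K^{C_2}R^{\kappa-d/2}m^{n+\kappa},
\]
where $C_2$ depends only on $n$. We fix $\delta$ so small that
$C_2\delta\leq d/2-\kappa$. Then $\alpha^{\bar p}|X_0|\lesssim m^\gamma$ by
\eqref{eq:gaps}. This proves \eqref{eq:recursion} and
Proposition~\ref{prop:bilinear}.

\section{From the bilinear to the linear estimate}\label{sec:linear}
We deduce Theorem~\ref{thm:main}. The case $p=\infty$ is trivial. Since $\A$ is
bounded, H\"older's inequality lets us assume that $r'=dp/n$, that is,
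\begin{equation}\label{eq:line}
\frac pr=p-\frac nd .
\end{equation}
By \eqref{eq:pn}, we can choose $\bar p$ as in Proposition~\ref{prop:bilinear} with
$\bar p<p$ and $\bar p<2+\frac8{3d}$. Put $\Gamma:=\gamma+p-\bar p=p-(3\bar p-2)/4$.
Then
\begin{equation}\label{eq:room}
1<\frac pr<\Gamma .
\end{equation}
Indeed, the first inequality says that $p>2+\frac2d$, and the second that
$\bar p<2+\frac8{3d}$.

\subsection{Localization}
Pass to the variables $(s,\om)$, replace $x$ by $\la x$, take complex conjugates, and
rename $2\pi\la$ as $\la$. By compactness and a partition of unity, we may assume that
the amplitude is supported in $U\times[1,2]\times I_0$, with $U$ and $I_0$ as in
Lemma~\ref{lem:normalize}. Subtracting $\varphi(x_*,\om)$ from $\varphi$ only multiplies
$f$ by a function of modulus $1$. By Fourier inversion in $(s,\om)$, the amplitude has
the form $\int\hat a(x,u)e^{iu\cdot(s,\om)}du$ with $\int\sup_x|\hat a(x,u)|\,du<\infty$.
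So it suffices to prove that
\begin{equation}\label{eq:goal}
\|\cL f\|_{L^p(U)}\lesssim\la^{-n/p}\|f\|_r,\qquad
\cL f(x):=\int_{[1,2]\times I_0}e^{i\la s\varphi(x,\om)}f(s,\om)\,ds\,d\om .
\end{equation}
We may assume that $\la$ is large, since \eqref{eq:goal} is trivial otherwise.

\subsection{A pointwise inequality}
Let $\rho$ range over the numbers $2^{-j}\rho_0$, $j\geq1$, for which
$\epsilon\la\rho^2\geq1$, and let $\rho_1$ be the smallest of them. For a dyadic subcube
$\sigma$ of $I_0$, put $f_\sigma:=f\one_{\{\om\in\sigma\}}$. For two such cubes of side
$\rho$, write $\sigma\sim\sigma'$ if the $\ell^\infty$-distance between their centers lies
in $[2\rho,5\rho]$, or if $\rho=\rho_1$ and $\sigma=\sigma'$. Define
\[
M_\rho:=\max_{\sigma\sim\sigma'\text{ of side }\rho}\ \min(|\cL f_\sigma|,|\cL f_{\sigma'}|),
\]
where an empty maximum is zero.

\begin{lemma}\label{lem:pointwise}
We have $|\cL f|\leq2\cdot6^d\sum_\rho M_\rho$ on $U$.
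\end{lemma}

\begin{proof}
Fix $x$. Starting from $\mathcal U_{\rho_0}:=\{I_0\}$, we construct nonempty families
$\mathcal U_\rho$ of dyadic cubes of side $\rho$, each family lying in a cube of side
$3\rho$. The cubes of $\mathcal U_{2\rho}$ have at most $6^d$ children, whose centers are
within $\ell^\infty$-distance $5\rho$ of each other. Let $\sigma^*$ be a child that
maximizes $|\cL f_\sigma(x)|$, and let $\mathcal U_\rho$ consist of $\sigma^*$ and the
children that touch it.

Each discarded child $\sigma$ satisfies $\sigma\sim\sigma^*$, and so
$|\cL f_\sigma(x)|\leq M_\rho(x)$. Each $\sigma\in\mathcal U_{\rho_1}$ satisfies
$|\cL f_\sigma(x)|\leq M_{\rho_1}(x)$. The discarded cubes and those of
$\mathcal U_{\rho_1}$ partition $I_0$, and the lemma follows.
\end{proof}

\subsection{Summation over the angles}
Suppose that $|f|\leq\one_W$, where $W\subset[1,2]\times I_0$. Fix $\sigma\sim\sigma'$ of
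side $\rho$, and put
\[
m_{\sigma\sigma'}:=\rho^{-d}\,|W\cap\{\om\in\sigma\cup\sigma'\}|\leq2 .
\]
Apply Lemma~\ref{lem:normalize} with $\om_0$ the center of $\sigma$. Then
\[
\cL f_\sigma(x)=\rho^d\cE_1f_1(\tilde x),\qquad\cL f_{\sigma'}(x)=\rho^d\cE_2f_2(\tilde x),
\]
where $f_1(s,\om):=f_\sigma(s,\om_0+\rho\om)$ and $f_2(s,\om):=f_{\sigma'}(s,\om_0+\rho\om)$.
Here $b_1$ and $b_2$ equal $1$ on the products of $[1,2]$ with the two rescaled cubes.

If $\sigma\neq\sigma'$, the rescaled cubes are unit cubes in $[-\frac{11}2,\frac{11}2]^d$ with
integer centers and mutual distance at least $1$. So $(b_1,b_2)$ can be taken from a fixed
finite list, and Proposition~\ref{prop:bilinear} applies with $m\leq m_{\sigma\sigma'}$. If
$\sigma=\sigma'$, then $\La=\epsilon\la\rho_1^2<4$, and the same bound follows from
\eqref{eq:energy}, which involves only one amplitude. Moreover,
$|\cE_if_i|\leq m_{\sigma\sigma'}$. The bound therefore remains true with
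$(\bar p,\gamma)$ replaced by $(p,\Gamma)$. Returning to the variable $x$, we obtain
\[
\alpha^p\bigl|\{x\in U:\min(|\cL f_\sigma|,|\cL f_{\sigma'}|)>\alpha\}\bigr|
\lesssim\la^{-n}\rho^{dp-n}m_{\sigma\sigma'}^\Gamma .
\]
Put $u_\rho:=\rho^{-d}|W|$. Each cube occurs in $O(1)$ pairs, so
$\sum m_{\sigma\sigma'}\lesssim u_\rho$. Hence
$\sum m_{\sigma\sigma'}^\Gamma\lesssim\min(u_\rho,u_\rho^\Gamma)$. By \eqref{eq:line},
$\rho^{dp-n}=(|W|/u_\rho)^{p/r}$. Summing over the pairs gives
\[
\|M_\rho\|_{L^{p,\infty}(U)}
\lesssim\la^{-n/p}|W|^{1/r}\min\bigl(u_\rho^{1-p/r},\,u_\rho^{\Gamma-p/r}\bigr)^{1/p}.
\]
The numbers $u_\rho$ form a geometric progression. By \eqref{eq:room}, the last factor
therefore has a bounded sum over $\rho$. Since $L^{p,\infty}$ is normable,
Lemma~\ref{lem:pointwise} yields
\[
\|\cL f\|_{L^{p,\infty}(U)}\lesssim\la^{-n/p}|W|^{1/r}.
\]

Thus, with the measure $\la^ndx$ on $U$, the operator $\cL$ is of restricted weak type
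$(r,p)$, uniformly in $\la$, at every point of the line \eqref{eq:line} with
$p_n<p<\infty$. We apply the Marcinkiewicz interpolation theorem
\cite[Chapter~V, \S3]{SW}: restricted weak type at two pairs of exponents that differ in
both entries implies strong type at every intermediate pair $(r,p)$ with $r\leq p$. Since
$r<p$ by \eqref{eq:room}, this proves \eqref{eq:goal}, and with it
Theorem~\ref{thm:main}. \qed

\end{document}
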